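\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\kldiv}[2]{D_{\mathrm{KL}}\left(#1\,\middle\|\,#2\right)}

\begin{document}

\title{State Elimination for Sequential Samplers via Doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sequential sampler produces each token from the earlier tokens and a private state. Arnon, Bogdanov, Lou, Malavolta, Rosen, and Taschin (2026) proved that $k$ bits of state can be removed, with small KL error, by enlarging the circuits by a factor of about $2^k$. We give a short, self-contained proof of their theorem. The simulator copies its candidate states instead of resampling them, and the analysis is one telescoping sum along a fixed output string. The same argument shows that (1) the approximation can be made pointwise, so that every string keeps at least a $2^{-\delta}$ fraction of its probability; and (2) the size overhead can be reduced from cubic to quadratic in the number of tokens.
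\end{abstract}

\section{Introduction}

An autoregressive model remembers only what it has written. A general randomized program can also remember things it has not written, such as the seed of a pseudorandom generator. How much is a little of this private memory worth?

Arnon, Bogdanov, Lou, Malavolta, Rosen, and Taschin~\cite{ABL26} study this question for \emph{sequential samplers}. Such a sampler consists of randomized circuits $C_1,\ldots,C_n$. Each reads the tokens written so far and a state left by its predecessor, and returns a token in $\cX$ and a new state in $\cS$. What efficient samplers can do without state is described by next-block pseudoentropy, through the work of Vadhan and Zheng~\cite{VZ12} and Agrawal, Chen, Horel, and Vadhan~\cite{ACHV19}.

The \emph{state-elimination theorem}, the leading result of~\cite{ABL26}, reduces samplers with small state to this case. It says that for every sampler $C$ with circuits of size $B$ and every $0<\delta\leq1$, one can deterministically construct a stateless sampler $D$ with $\kldiv{C(1^n)}{D(1^n)}\leq\delta$ and circuits of size
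\begin{equation}\label{eq:old-size}
O\left(\frac{n^3|\cX||\cS|}{\delta}\left[B+\log^3\frac{n|\cX||\cS|}{\delta}\right]\right).
\end{equation}
Their impossibility results for cryptography with logarithmic state rest on it. This theorem is our subject. We do not revisit their separate results on insertional samplers.

\subsection{Our Results}

We give a simpler proof, which also yields a stronger statement.

\begin{theorem}[Theorem~\ref{thm:main}, informal]
The state-elimination theorem holds with $n^2$ in place of $n^3$ in~\eqref{eq:old-size}. Moreover, $D$ outputs every string with at least $2^{-\delta}$ times the probability that $C$ does.
\end{theorem}

We keep the outline of the simulator in~\cite{ABL26}. To continue a prefix, it replays $C$ on a list of candidate states, discards the runs that contradict the prefix, and adds one to every count. The only earlier proof we know of, the one in~\cite{ABL26}, has a probabilistic part and a circuit part. We replace both.

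\paragraph{Following one string.}
The earlier analysis treats the list as an estimate of the posterior distribution of the state. It bounds the KL risk of the Laplace estimator, derives a conditional version of that bound, and propagates the errors using the chain rule, convexity, and data processing.

We never compare the list with the posterior. Fix an output string $x$, and score each state by the probability that $C$ would finish writing $x$ from it. The average score of the list starts at $\Pr[C(1^n)=x]$ and ends at $1$. In expected logarithm, discarding runs does not reduce the total score, because the added entries make up for the sampling noise (Lemma~\ref{lem:log}). So whenever the list shrinks, its average score rises by at least the same factor. The product of the surviving fractions is therefore at least $\Pr[C(1^n)=x]$, again in expected logarithm. These fractions are essentially the probabilities with which $D$ writes the tokens of $x$.

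\paragraph{Doubling instead of resampling.}
The earlier analysis needs identically distributed runs, so its simulator refills the list by independent draws from the estimate. To make all these draws in nearly linear size, it builds batched table lookup from sorting networks~\cite{Bat68}, builds batched Laplace samplers from the lookup, and accounts for a rounding error in every round~\cite[Section~2.2]{ABL26}.

Our analysis needs only independent runs, and a refill that preserves the average score. We can therefore refill the list by duplicating all of its entries. In a circuit this is fixed wiring. The simulator draws a random index only once, when it outputs its token.

\paragraph{Consequences (Section~\ref{sec:consequences}).}
Because the guarantee is pointwise, $D$ approximates every target distribution as well as $C$ does, up to an additive $\delta$ in KL divergence.

\subsection{Further Related Work}

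The simulator of~\cite{ABL26} can be viewed as a smoothed version of the bootstrap particle filter of Gordon, Salmond, and Smith~\cite{GSS93}. Copying the surviving runs is also an old idea. It underlies the splitting method of Kahn and Harris~\cite{KH51} and the ``go with the winners'' algorithms of Aldous and Vazirani~\cite{AV94}.

Our scores are the backward variables of a hidden Markov model. They are a standard tool for showing that, without smoothing, the product of the surviving fractions is an unbiased estimate of the likelihood; see Del Moral~\cite{DM04}. Golowich et al.~\cite{GCR26} use the analogous value function to bound the total variation error of particle methods for language models, under coverage assumptions. The expected logarithm of an unbiased estimate is \emph{at most} the log-likelihood, a fact exploited by Maddison et al.~\cite{MLT17}. The observation behind our proof is that adding one copy of each state in each round reverses this inequality.

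We claim no novelty for the two lemmas of Section~\ref{sec:prelim}. For binomial sums, Lemma~\ref{lem:log} follows from a classical inverse-moment formula~\cite{CS72}, which also drives the Laplace bound in~\cite{ABL26}. We prove the general case by a standard leave-one-out argument. Lemma~\ref{lem:pack} is folklore.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the base-two logarithm and $x_{<i}$ for $(x_1,\ldots,x_{i-1})$. Circuits have two-input gates and may read independent fair coins. Their size is the number of gates. A list may contain repetitions, and its length $|L|$, as well as sums and averages over it, count entries with multiplicity.

\subsection{Basic Information Theory}

For distributions $P,Q$ on a finite set, $\kldiv{P}{Q}=\E_{a\sim P}\log\bigl(P(a)/Q(a)\bigr)$. Besides this definition we use only Jensen's inequality, $\E\log Z\leq\log\E Z$, and the following partial converse.

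\begin{lemma}[Logarithm of a padded sum]\label{lem:log}
Let $V=Y_1+\cdots+Y_N$ be a sum of independent random variables with values in $[0,b]$, and suppose that $\E V>0$. Then
\[
\E\log(b+V)\geq\log\E V.
\]
\end{lemma}

\begin{proof}
The positive variable $b+V-Y_t$ is independent of $Y_t$ and lies between $V$ and $b+V$. Hence
\[
\E\left[\frac{\E V}{b+V}\right]
\leq\sum_{t=1}^N\E[Y_t]\,\E\left[\frac1{b+V-Y_t}\right]
=\E\left[\sum_{t=1}^N\frac{Y_t}{b+V-Y_t}\right]\leq1,
\]
since the last sum is $0$ if $V=0$, and at most $\sum_tY_t/V=1$ otherwise. Jensen's inequality now gives $\E\log\frac{\E V}{b+V}\leq0$.
\end{proof}

\subsection{Lists in Circuits}

A circuit stores a list in an array of $w$-bit slots. A slot holds either a flag bit $1$ followed by an entry, or all zeros, in which case it is \emph{blank}. The array is \emph{packed} if all entries come before all blanks.

\begin{lemma}[Packing]\label{lem:pack}
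Let $T$ be a power of two. There is an explicit circuit of size $O(Tw\log^2(2T))$ that packs an array of $T$ slots and outputs its number of entries in binary.
\end{lemma}

\begin{proof}
A single slot is already packed, and its flag is its count. For $T\geq2$, pack the two halves recursively, obtaining counts $a$ and $a'$. Extend both with blanks to $T$ slots and shift the second to the right by $a$ slots. Output their bitwise OR and the count $a+a'$. The shift uses one layer of $O(Tw)$ gates for each bit of $a$, so the size satisfies $G(T)\leq2G(T/2)+O(Tw\log T)$.
\end{proof}

\section{Stateful Sequential Sampling}

\subsection{Sequential Samplers with State}

Throughout, $\cX=\zo^\ell$ is the token alphabet and $\cS=\zo^k$ is the set of states.

\begin{definition}[Sequential sampler~\cite{ABL26}]
A \emph{sequential sampler with $k$ bits of state and size $B$} is a tuple $C=(C_1,\ldots,C_n)$ of randomized circuits $C_i\colon\cX^{i-1}\times\cS\to\cX\times\cS$ of size at most $B$. Starting from the dummy state $S_0=0^k$, it computes
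\[
(X_i,S_i)\gets C_i(X_{<i},S_{i-1}),\qquad i=1,\ldots,n,
\]
with fresh coins at each step. We write $C(1^n)$ for the distribution of $(X_1,\ldots,X_n)$, and $p_C(x)$ for the probability it gives to $x\in\cX^n$. The sampler is \emph{stateless} if $k=0$.
\end{definition}

For a stateless sampler $D$ we omit the states, and $p_D(x)=\prod_{i=1}^n\Pr[D_i(x_{<i})=x_i]$.

\subsection{Sampling from a Doubled List}

\begin{theorem}[Pointwise state elimination]\label{thm:main}
Fix integers $n\geq1$ and $k,\ell\geq0$, and a real $0<\delta\leq1$. From any sequential sampler $C=(C_1,\ldots,C_n)$ with $k$ bits of state and size $B$, one can deterministically construct a stateless sequential sampler $D$ of size
\[
O\left(\frac{n^2|\cX||\cS|}{\delta}\left[B+\log^3\frac{n|\cX||\cS|}{\delta}\right]\right)
\]
such that
\[
p_D(x)\geq2^{-\delta}p_C(x)\qquad\text{for every }x\in\cX^n.
\]
In particular, $\kldiv{C(1^n)}{D(1^n)}\leq\delta$.
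\end{theorem}

\begin{proof}
If $n=1$, drop the state from the output of $C_1$. Otherwise put
\[
K=|\cX||\cS|,\qquad m=\lceil3nK/\delta\rceil.
\]
On input $x_{<i}$, the circuit $D_i$ starts from the one-entry list $L_0=(0^k)$ and performs the following round for $j=1,\ldots,i$.
\begin{enumerate}
\item \emph{Double.} Starting from $L_{j-1}$, duplicate all entries for as long as there are fewer than $m$ of them. Call the resulting list $M_j$.
\item \emph{Run.} For each entry $s$ of $M_j$, run $C_j(x_{<j},s)$ with fresh coins. Let $P_j$ be the list of the resulting token--state pairs, together with one extra copy of each of the $K$ pairs in $\cX\times\cS$.
\item \emph{Filter or output.} If $j<i$, let $L_j$ list the states of those pairs in $P_j$ whose token is $x_j$. If $j=i$, output the token of a random entry of $P_i$, where each entry is chosen with probability at least $1/(|P_i|+1)$.
\end{enumerate}
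The extra pairs put every state in $L_j$, so no list is empty. The slack in the last step allows the choice to be made with fair coins. Each $D_i$ builds its lists from scratch, so $D$ is stateless.

Fix $x\in\cX^n$ with $p_C(x)>0$. Consider a single execution of rounds $1,\ldots,n$ in which every round $j$, including the last, filters by $x_j$. All expectations below refer to this execution. Its list $P_j$ has the same distribution as the list from which $D_j(x_{<j})$ chooses, and exactly $|L_j|$ of its $|M_j|+K$ entries have token $x_j$. Since $|M_j|\geq m$ and $1+\frac{K+1}{m}\leq e^{2\delta/(3n)}\leq2^{\delta/n}$, Jensen's inequality gives
\begin{equation}\label{eq:token}
\log\Pr[D_j(x_{<j})=x_j]
\;\geq\;\log\E\frac{|L_j|}{|M_j|+K+1}
\;\geq\;\E\log\frac{|L_j|}{|M_j|}-\frac{\delta}{n}.
\end{equation}

For $0\leq j\leq n$ and any $s\in\cS$, let the score $v_j(s)$ be the probability that $C_{j+1},\ldots,C_n$ output $x_{j+1},\ldots,x_n$ when started from prefix $x_{\leq j}$ and state $s$. Let $A_j$ be the average of $v_j$ over $L_j$. Then
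\[
A_0=p_C(x)\qquad\text{and}\qquad A_n=1.
\]
Since $p_C(x)>0$, the total $b_j=\sum_{s\in\cS}v_j(s)$ is positive. As $L_j$ contains every state for $j\geq1$, every $A_j$ is positive too.

Condition on $L_{j-1}$, which determines $M_j$ and $A_{j-1}$, and consider the total score $|L_j|A_j$ of $L_j$. The extra pairs contribute $b_j$. A run of $C_j(x_{<j},s)$ that returns $(z,s')$ contributes $v_j(s')$ if $z=x_j$, and $0$ otherwise. The contributions of the runs are independent and lie in $[0,b_j]$, and a run from $s$ contributes $v_{j-1}(s)$ in expectation. Doubling preserves averages, so these expectations add up to $|M_j|A_{j-1}$. By Lemma~\ref{lem:log},
\[
\E\bigl[\log(|L_j|A_j)\bigm|L_{j-1}\bigr]\geq\log(|M_j|A_{j-1}).
\]
Averaging over $L_{j-1}$ and rearranging, we obtain
\begin{equation}\label{eq:step}
\E\log\frac{|L_j|}{|M_j|}\geq\E\log A_{j-1}-\E\log A_j.
\end{equation}
Substitute~\eqref{eq:step} into~\eqref{eq:token} and sum over $j=1,\ldots,n$. The sum telescopes:
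\[
\log p_D(x)\geq\log A_0-\log A_n-\delta=\log p_C(x)-\delta.
\]
This is the pointwise bound. Averaging over $x\sim C(1^n)$ gives the KL bound.

\paragraph{Boolean circuit size.}
We have $|M_j|\leq\max\{2m,|L_{j-1}|\}$ and $|L_j|\leq|P_j|=|M_j|+K$. By induction, $|P_j|\leq2m+jK\leq3m$ for all inputs and coins. Let $T$ be the power of two with $4m\leq T<8m$. Store each list in $T$ slots of $w=1+\ell+k=O(\log m)$ bits, keeping $L_j$ and $M_j$ packed.
\begin{itemize}
\item \emph{Double.} If slot $m$ is blank, copy slot $\lceil t/2\rceil$ to slot $t$, for all $t$ at once. Do this $\lceil\log m\rceil$ times, at a cost of $O(Tw)$ gates each time.
\item \emph{Run.} Attach a copy of $C_j$ to each of the first $3m$ slots, and blank its output if the slot is blank. Hardwire the extra pairs into the next $K\leq m$ slots. This takes $O(m(B+w))$ gates.
\item \emph{Filter.} Blank the slots whose token is not $x_j$, using $O(Tw)$ gates, and apply Lemma~\ref{lem:pack}.
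\item \emph{Output.} Apply Lemma~\ref{lem:pack} to $P_i$, which also gives $N=|P_i|$. Use $2\log T$ coins to draw a uniform $U\in\{0,\ldots,T^2-1\}$, and read slot $1+(U\bmod N)$. Long division and a multiplexer do this with $O(Tw)$ gates. Since $N<T$, each entry is chosen with probability at least $1/N-1/T^2\geq1/(N+1)$.
\end{itemize}
Thus $D_i$ consists of at most $n$ rounds of $O(m[B+\log^3m])$ gates each, which is the claimed size. Apart from the copies of the $C_j$, its wiring is determined by $i,k,\ell,m$, so the construction is deterministic.
\end{proof}

\section{Consequences}\label{sec:consequences}

In applications, $C$ is itself only an approximation of some target $Y$. KL divergence has no triangle inequality, so a bound on $\kldiv{C(1^n)}{D(1^n)}$ does not by itself control the error of $D$ on $Y$. In~\cite[Section~8.1]{ABL26} this is handled for negligible error, using Pinsker's inequality and a bound on the number of coins. The pointwise guarantee handles every error level directly.

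\begin{corollary}[State elimination for arbitrary targets]
The sampler $D$ of Theorem~\ref{thm:main} satisfies
\[
\kldiv{Y}{D(1^n)}\leq\kldiv{Y}{C(1^n)}+\delta
\]
for every distribution $Y$ over $\cX^n$.
\end{corollary}

\begin{proof}
We may assume that the right-hand side is finite. The two divergences then differ by $\E_{x\sim Y}\log\bigl(p_C(x)/p_D(x)\bigr)\leq\delta$.
\end{proof}

In particular, suppose that $k,\ell=O(\log n)$. Whatever KL error a polynomial-size sampler with $k$ bits of state achieves on a target, a polynomial-size stateless sampler achieves the same error up to an additive $n^{-c}$, for any fixed $c>0$. KL lower bounds for stateless samplers, such as those obtained from next-block pseudoentropy~\cite{VZ12,ACHV19,ABL26}, therefore hold for logarithmic state with only this additive loss.

\end{document}
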